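\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\lv}{\underline{v}}
\newcommand{\uv}{\overline{v}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title[Entire hypersurfaces of prescribed curvature]{A short existence proof for entire convex hypersurfaces of prescribed $\s_k$ curvature in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ren, Wang and Xiao: there is a unique entire, strictly convex, spacelike hypersurface with $\s_k(\ka)=\psi(X,\nu)$ and prescribed $C^2$ values at infinity. The proof rests on one differential inequality for the sum of the radii of curvature, which bounds the principal curvatures from above and below at once. It needs no constant rank theorem, no splitting theorem, and no previously constructed entire solutions.
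\end{abstract}

\maketitle

\section{Introduction}

Denote by $\R^{n,1}$ the space $\R^{n+1}$ with the metric $dx_1^2+\dots+dx_n^2-dx_{n+1}^2$. The graph $\M_u$ of a function $u(x)$ is spacelike when $|Du|<1$. It has position vector $X=(x,u)$ and future unit normal $\nu=(Du,1)/\sqrt{1-|Du|^2}\in\mathbb H^n$. We call it strictly convex when its principal curvatures $\ka_1,\dots,\ka_n$ are positive. For $1\le k\le n$, we look for entire solutions of
\begin{equation}\label{eq}
\s_k(\ka[\M_u])=\psi(X,\nu),
\end{equation}
where $\s_k$ is the elementary symmetric polynomial of degree $k$, such that
\begin{equation}\label{asym}
u(x)-|x|-\varphi\Big(\frac{x}{|x|}\Big)\to0\quad\text{as }|x|\to\infty.
\end{equation}

For constant $\psi$, entire solutions were constructed by Treibergs \cite{T} when $k=1$, by Li \cite{Li} when $k=n$, and by Wang--Xiao \cite{WX} for general $k$. See also \cite{GJS,BS} for $k=n$. Ren--Wang--Xiao \cite[Theorem 1]{RWX} solved \eqref{eq}--\eqref{asym} for variable $\psi$. We prove their theorem in the following slightly more general form. Write $\C_s=\{X:x_{n+1}\ge|x|-s\}$.

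\begin{theo}\label{main}
Let $\varphi\in C^2(\mathbb S^{n-1})$, and let $\psi\in C^2(\R^{n+1}\times\mathbb H^n)$ be positive. Assume that
\begin{enumerate}
\item[(a)] $\psi$ is bounded above, and has a positive lower bound on each $\C_s\times\mathbb H^n$;
\item[(b)] $\psi_{x_{n+1}}\ge0$, and $\psi^{-1/k}$ is convex in $X$ for each $\nu$.
\end{enumerate}
Then exactly one entire, strictly convex, spacelike hypersurface $\M_u$ satisfies \eqref{eq} and \eqref{asym}.
\end{theo}

\begin{rema}
The hypotheses of \cite[Theorem 1]{RWX} are that $c_1\ge\psi\ge c_2>0$, that $\psi_{x_{n+1}}\ge0$, and that either $\psi^{-1/k}$ is locally strictly convex in $X$ or $\psi=\psi(\nu)$. They imply (a) and (b). A bounded convex function on $\R^{n+1}$ is constant, so a global lower bound for $\psi$ in fact rules out dependence on $X$. We do not exploit this, and (a) is stated so that such dependence really occurs. An example is $\psi^{-1/k}=1+\sum_{i=0}^ne^{\langle X,p_i\rangle}$, where the $p_i$ form a basis of future timelike vectors. The two other results of \cite{RWX}, on $k$-convex solutions and on translating solitons, are not treated here.
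\end{rema}

As in \cite{WX,RWX}, we solve Dirichlet problems for the Legendre transform on balls exhausting the unit ball. The proof in \cite{RWX} takes the entire solutions of \cite{WX} as barriers. It then combines boundary estimates based on \cite{RWX0,G}, a global $C^2$ estimate, the local gradient estimate of \cite{BS}, and a Pogorelov estimate for the largest curvature adapted from \cite{WX}. The limit is only known to be convex, and a constant rank theorem and a splitting theorem are needed to finish.

We estimate instead the single smooth quantity
\[
T=\frac1{\ka_1}+\dots+\frac1{\ka_n}.
\]
Since $\ka_{\max}\ka_{\min}^{k-1}\le\s_k$, every strictly convex solution satisfies
\begin{equation}\label{twosided}
T^{-1}\le\ka_i\le\psi\,T^{k-1}.
\end{equation}
So a bound for $T$ gives both the curvature estimate and strict convexity. One inequality for $\log T$ (Lemma \ref{jacobi}) yields the global and the local bound. Our barriers are explicit, and the local gradient estimate follows by comparing them at two points.

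Several ideas come from earlier work. Lemma \ref{alg} is a variant of the concavity inequality of Guan--Sroka \cite{GS}, which we prove directly by expanding in principal minors. Jacobi inequalities for the largest eigenvalue in Hessian quotient equations are due to Lu \cite{Lu} and \cite{GS}. We pass to the trace by the Cauchy--Schwarz argument of Aubin and Yau \cite{Y}. Combining a Jacobi inequality with integral estimates goes back to Warren--Yuan \cite{WY} and Shankar--Yuan \cite{SY}.

The closest relative of our local estimate, Lemma \ref{local}, is the Euclidean Pogorelov estimate of Lu--Tsai \cite{LT} for Hessian quotients. They first obtain uniform ellipticity from a second concavity inequality and a separate Pogorelov argument. We avoid that step, because Moser's logarithmic estimate and the Alexandrov maximum principle apply without uniform ellipticity here. The lemma can also be read as a quantitative constant rank theorem; compare Sz\'ekelyhidi--Weinkove \cite{SW}.

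Section \ref{pre} fixes notation and lists the standard results we use. Section \ref{sJ} proves the inequality for $\log T$. The Dirichlet problem is solved in Section \ref{sD}, the local estimates are derived in Section \ref{sL}, and Theorem \ref{main} is proved in Section \ref{sP}.

\section{Preliminaries}\label{pre}

\subsection{Vertical graphs}
Subscripts on $\M_u$ denote covariant derivatives in an orthonormal frame $\tau_1,\dots,\tau_n$. We choose the frame so that the second fundamental form is $h_{ij}=\ka_i\delta_{ij}$ at the point considered. The tensor $h_{ijp}$ is symmetric, and
\begin{equation}\label{struct}
X_{ij}=h_{ij}\nu,\qquad\nu_i=h_{ij}\tau_j,\qquad h_{ppii}=h_{iipp}+\ka_i^2\ka_p-\ka_i\ka_p^2.
\end{equation}
Let $\s_k^{ij}$ and $\s_k^{ij,rs}$ be the derivatives of $\s_k$ with respect to $h$. The tensor $\s_k^{ij}$ is divergence free, and
\[
\sum\s_k^{ii}=(n-k+1)\s_{k-1},\qquad\sum\s_k^{ii}\ka_i=k\s_k.
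\]
When all $\ka_i>0$,
\begin{equation}\label{elem}
\s_k\le\s_1\s_k^{ii},\qquad\s_n\le\s_k^{n/k},\qquad\Big(\prod_i\s_k^{ii}\Big)^{1/n}\ge\frac kn\,\s_k^{1-1/k}.
\end{equation}
The first inequality holds monomial by monomial, and the second follows from Maclaurin's inequality. For the third, the concavity and homogeneity of $\s_k^{1/k}$ give, for all $\mu_i>0$,
\[
\sum\s_k^{ii}\mu_i\ge k\s_k^{1-1/k}\s_k(\mu)^{1/k}\ge k\s_k^{1-1/k}(\mu_1\cdots\mu_n)^{1/n}.
\]
Now take $\mu_i=1/\s_k^{ii}$.

\subsection{Legendre transform}
For $\xi$ in the unit ball $B_1$, put $w=\sqrt{1-|\xi|^2}$ and $\gamma=(I-\xi\otimes\xi)^{1/2}$. We identify $\xi$ with $\nu=(\xi,1)/w\in\mathbb H^n$. For a function $v(\xi)$, set
\[
X[v]=(Dv,\ \xi\cdot Dv-v),\qquad\Lambda[v]=w\,\gamma\,D^2v\,\gamma.
\]
Both expressions are linear in $v$. Moreover $X[-w]=\nu$ and $\Lambda[-w]=I$.

If $D^2v>0$ on a ball, then $X[v]$ parametrizes the graph of the Legendre transform $u$ of $v$, and $Du=\xi$. The principal curvatures of this graph are the eigenvalues of $w^{-1}\gamma^{-1}D^2u\,\gamma^{-1}=\Lambda[v]^{-1}$. Thus \eqref{eq} becomes
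\begin{equation}\label{dual}
F(\Lambda[v])=f(X[v],\xi),
\end{equation}
where
\[
F(\Lambda)=\binom nk^{1/k}\s_k(\Lambda^{-1})^{-1/k},\qquad f=\binom nk^{1/k}\psi^{-1/k}.
\]
The function $F$ is a multiple of $(\s_n/\s_{n-k})^{1/k}$. On positive matrices it is elliptic, concave and homogeneous of degree one (see \cite{Tr}), and $F(I)=1$. Hence
\begin{equation}\label{Fprop}
F^{ij}\Lambda_{ij}=F,\qquad\sum F^{ii}\ge1,\qquad\tr\Lambda\ge nF.
\end{equation}

\subsection{Standard results}
Besides the linear maximum principle and Schauder theory, we use three results from \cite{GT}.

\emph{Alexandrov's maximum principle} \cite[Theorem 9.1]{GT}. Let $U\subset B_K$ be open, and let $L=P^{ij}\p_{ij}+P^i\p_i$ satisfy $(P^{ij})>0$, $\det(P^{ij})\ge1/K$ and $|P^i|\le K$. If $\phi\in C^2(U)\cap C(\overline U)$ and $L\phi\ge-K$, then
\begin{equation}\label{abp}
\sup_U\phi\le\sup_{\p U}\phi+C(n,K)|U|^{1/n}.
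\end{equation}

\emph{Poincar\'e's inequality} (see \cite[Lemma 7.16]{GT}). If $\Omega\subset B_K$ is open and convex, then
\begin{equation}\label{poin}
\int_\Omega\int_\Omega|\phi(x)-\phi(y)|\,dx\,dy\le C(n,K)\int_\Omega|D\phi|.
\end{equation}

\emph{The Evans--Krylov theorem} \cite[Theorems 17.14 and 17.26]{GT}. Suppose an equation has $C^2$ dependence on its arguments, is concave in the Hessian, and is uniformly elliptic along a smooth solution. Then a $C^2$ bound for that solution implies interior $C^{2,\alpha}$ bounds. For smooth domains and boundary values the bound is global.

\section{The Jacobi inequality}\label{sJ}

\begin{lemm}\label{alg}
Let $h=\operatorname{diag}(\ka_i)>0$, let $S$ be a symmetric matrix, and put $m=\sum\s_k^{ii}S_{ii}/(k\s_k)$. Then for every index $p$,
\[
\s_k^{ij,rs}S_{ij}S_{rs}+2\sum_{i,j}\frac{\s_k^{ii}S_{ij}^2}{\ka_j}
\ge k(k+1)\s_km^2+\frac{k+1}k\sum_i\frac{\s_k^{ii}}{\ka_p}(S_{ip}-m\ka_p\delta_{ip})^2.
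\]
\end{lemm}

\begin{proof}
Let $J$ run over the $k$-element subsets of $\{1,\dots,n\}$, and put $\ka_J=\prod_{i\in J}\ka_i$. Then $\sum_J\ka_J=\s_k$ and $\sum_{J\ni i}\ka_J=\s_k^{ii}\ka_i$. With $z_{ij}=S_{ij}/\sqrt{\ka_i\ka_j}$,
\[
\s_k(h+tS)=\sum_J\ka_J\det(\delta_{ij}+tz_{ij})_{i,j\in J}.
\]
Differentiating twice at $t=0$, we find that the left side of the lemma is $\sum_J\ka_Jq_J(z)$, where
\[
q_J(z)=\Big(\sum_{i\in J}z_{ii}\Big)^2+\sum_{i,j\in J}z_{ij}^2+2\sum_{i\in J,\,j\notin J}z_{ij}^2.
\]
Put $\hat z=z-mI$. Then
\[
q_J(z)=q_J(\hat z)+2(k+1)m\sum_{i\in J}\hat z_{ii}+k(k+1)m^2.
\]
By the choice of $m$, the middle term cancels in $\sum_J\ka_Jq_J(z)$. It therefore suffices to show that
\[
q_J(\hat z)\ge\frac{k+1}k\sum_{i\in J}\hat z_{ip}^2.
\]
Each $\hat z_{ip}^2$ with $i\in J$ and $i\ne p$ occurs in $q_J(\hat z)$ with total coefficient $2$. If $p\in J$, then $\hat z_{pp}^2$ occurs once. In that case $\hat z_{pp}$ is also the sum of the $k$ numbers $\sum_{i\in J}\hat z_{ii}$ and $-\hat z_{ii}$, $i\in J\setminus\{p\}$. Their squares all occur in $q_J(\hat z)$, and they add up to at least $\hat z_{pp}^2/k$.
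\end{proof}

For the rest of this section we make the following assumption.
\begin{itemize}
\item[(H)] $\M_u$ is a smooth, strictly convex, spacelike graph solving \eqref{eq}, where $\psi$ is smooth and $\psi^{-1/k}$ is convex in $X$. Along $\M_u$, the quantities $|X|$ (Euclidean norm), $\nu_{n+1}$, $\psi$, $1/\psi$ and the first two derivatives of $\psi$ in $(X,\nu)$ are bounded by $K$.
\end{itemize}
The positive constants $C,N,\varepsilon$ depend only on $n$ and $K$. Since $T_X\M_u=T_\nu\mathbb H^n$, we may define
\[
L\phi=\s_k^{ij}\phi_{ij}-d_\nu\psi(\nabla\phi),\qquad|\nabla\phi|_\s^2=\s_k^{ij}\phi_i\phi_j.
\]
Differentiating \eqref{eq} gives
\[
\sum_i\s_k^{ii}h_{iip}=\psi_p=d_X\psi(\tau_p)+\ka_p\,d_\nu\psi(\tau_p).
\]
Together with \eqref{struct}, this yields
\begin{equation}\label{LX}
LX=k\psi\nu-\sum_pd_\nu\psi(\tau_p)\tau_p,\qquad
L\nu=\sum_i\s_k^{ii}\ka_i^2\,\nu+\sum_pd_X\psi(\tau_p)\tau_p.
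\end{equation}
In particular $|LX|\le C$.

In the coordinates $x$ we have $L=P^{ij}\p_{ij}+P^i\p_i$, with $P^i=Lx_i$ and $\det(P^{ij})=\nu_{n+1}^2\prod\s_k^{ii}$. By \eqref{elem} this determinant is at least $1/C$. So \eqref{abp} applies to $L$.

\begin{lemm}\label{jacobi}
Assume \textup{(H)}. For suitable $N$ and $\varepsilon$, the function $\beta=\log T+N(|x|^2+\nu_{n+1})$ is nonnegative and satisfies
\begin{equation}\label{J}
L\beta\ge\varepsilon|\nabla\beta|_\s^2-C.
\end{equation}
\end{lemm}

\begin{proof}
Since $T=\tr h^{-1}$,
\[
T_i=-\sum_p\frac{h_{ppi}}{\ka_p^2},\qquad
T_{ii}=-\sum_p\frac{h_{ppii}}{\ka_p^2}+2\sum_{p,j}\frac{h_{ijp}^2}{\ka_p^2\ka_j}.
\]
We commute derivatives by \eqref{struct} and use \eqref{eq} differentiated twice. This gives
\begin{align*}
\s_k^{ij}T_{ij}={}&\sum_p\frac1{\ka_p^2}\Big[\s_k^{ij,rs}h_{ijp}h_{rsp}+2\sum_{i,j}\frac{\s_k^{ii}h_{ijp}^2}{\ka_j}-\psi_{pp}\Big]\\
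&-T\sum_i\s_k^{ii}\ka_i^2+nk\psi.
\end{align*}
Apply Lemma \ref{alg} with $S_{ij}=h_{ijp}$, so that $m=m_p=\psi_p/(k\psi)$. Since $k(k+1)\psi m_p^2-\psi_{pp}=k\psi f_{pp}/f$, the bracket is at least
\begin{equation}\label{bracket}
\frac{k\psi}f f_{pp}+\frac{k+1}k\sum_i\frac{\s_k^{ii}}{\ka_p}(h_{ppi}-m_p\ka_p\delta_{ip})^2.
\end{equation}

Consider the first term of \eqref{bracket}. The chain rule and the convexity of $f$ in $X$ give
\[
f_{pp}\ge\sum_qh_{ppq}\,d_\nu f(\tau_q)-C(\ka_p+\ka_p^2).
\]
As $d_\nu\psi=-(k\psi/f)\,d_\nu f$, it follows that
\[
\frac{k\psi}f\sum_p\frac{f_{pp}}{\ka_p^2}\ge d_\nu\psi(\nabla T)-C(1+T).
\]
For the second term, the Cauchy--Schwarz inequality gives
\[
\sum_p\frac{(h_{ppi}-m_p\ka_p\delta_{ip})^2}{\ka_p^3}\ge\frac1T\Big(T_i+\frac{m_i}{\ka_i}\Big)^2.
\]

Put $b=\log T$ and $\Theta=\sum\s_k^{ii}(1+\ka_i^2)$. Then $\Theta\ge2k\psi\ge1/C$, and $T\ge1/C$ by \eqref{twosided}. Also $\ka_iT\ge1$ and $|m_i|\le C(1+\ka_i)$. Combining the estimates above,
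\[
Lb\ge\sum_i\s_k^{ii}\Big[\frac{k+1}k\Big(b_i+\frac{m_i}{\ka_iT}\Big)^2-b_i^2\Big]-C\Theta
\ge\frac1{2k}|\nabla b|_\s^2-C\Theta.
\]

Finally, let $V=|x|^2+\nu_{n+1}\ge1$. The horizontal part of each $\tau_i$ has length at least one, so \eqref{LX} gives $LV\ge\Theta-C$. Moreover $|\nabla V|_\s^2\le C\Theta$. For large $N$, the function $\beta=b+NV$ is therefore nonnegative, and
\[
L\beta\ge\frac1{2k}|\nabla b|_\s^2+\Theta-C\ge\varepsilon|\nabla\beta|_\s^2-C.\qedhere
\]
\end{proof}

\section{The Dirichlet problem}\label{sD}

\subsection{The approximate data}\label{data}
Let $\varphi$ and $\psi$ be as in Theorem \ref{main}. Extend $-\varphi$ to a $C^2$ function on $\R^n$ and add a large multiple of $|\xi|^2-1$. We obtain a function $G$, equal to $-\varphi$ on $\mathbb S^{n-1}$, and a constant $M\ge1$ such that on $B_2$
\begin{equation}\label{Gcond}
|G|\le M,\qquad|DG|\le M,\qquad0\le D^2G\le MI.
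\end{equation}
By (a), we have $a:=\inf f>0$, and there is a constant $A$ with $f\le A-1$ for $X\in\C_{3M+2}$.

Take $r_j\uparrow1$. Let $G_j$ and $\tilde f_j$ be mollifications of $G(\xi)$ and $f(X,\xi)$ at scale $(1-r_j)/2$. Choose $\chi_j\in C_c^\infty(B_{r_j})$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B_{r_{j-1}}$. Put
\[
f_j=\chi_j\tilde f_j+(1-\chi_j)a.
\]
Then $G_j\to G$ uniformly on $\overline B_1$, and $f_j\to f$ in $C^2_{\rm loc}(\R^{n+1}\times B_1)$. Each $G_j$ satisfies \eqref{Gcond} on $\overline B_1$. With $r=r_j$, each $f_j$ has the following properties on $\R^{n+1}\times\overline B_r$:
\begin{equation}\label{fcond}
\begin{gathered}
f\text{ is convex in }X,\qquad f_{x_{n+1}}\le0,\qquad f\ge a,\\
f\le A-1\ \text{ if }X\in\C_{3M},\qquad f=a\ \text{ if }|\xi|=r.
\end{gathered}
\end{equation}
The last property will make the double normal estimate immediate.

Write $w_r=\sqrt{1-r^2}$. We consider only radii $r$ so close to $1$ that
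\begin{equation}\label{rclose}
Mw_r<a,\qquad\binom{n-1}k(a-Mw_r)^{-k}<\binom nka^{-k}.
\end{equation}

\subsection{Solvability}
The mixed derivative estimate below uses rotation fields as in \cite{CNS} and a subsolution barrier as in \cite{G}.

\begin{prop}\label{dir}
Let $r$ satisfy \eqref{rclose}. Let $G$ and $f$ be smooth and satisfy \eqref{Gcond} and \eqref{fcond} for $|\xi|\le r$. Then \eqref{dual} has a solution $v\in C^\infty(\overline B_r)$ with $D^2v>0$ and
\begin{equation}\label{bar}
G-Aw\le v\le G-aw+Mw^2.
\end{equation}
\end{prop}

\begin{proof}
We prescribe $v=G-Aw$ on $\p B_r$ and first prove a priori estimates for smooth solutions with $D^2v>0$. In this proof, $C$ may depend on $r$ and on the data.

\emph{Step 1: barriers.} The functions
\[
\lv=G-Aw,\qquad\uv=G-aw-(A-a)w_r+\frac M2(r^2-|\xi|^2)
\]
agree with $v$ on $\p B_r$. They satisfy $\Lambda[\lv]\ge AI$ and $\Lambda[\uv]\le aI$. By \eqref{Fprop} we have $\tr\Lambda[v-\uv]\ge0$, so $v\le\uv$.

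The linearization of \eqref{dual} at $v$ is
\[
\LL\phi=F^{ij}\Lambda_{ij}[\phi]-d_Xf(X[\phi]).
\]
Its zeroth order coefficient is $f_{x_{n+1}}\le0$, so it obeys the maximum principle. Note that $X[\lv]=X[G]+A\nu\in\C_{3M}$. Using the convexity of $f$ and \eqref{Fprop}, we obtain
\begin{equation}\label{strict}
\LL(v-\lv)\le f(X[\lv],\xi)-A\sum F^{ii}\le-\sum F^{ii}.
\end{equation}
Hence $\lv\le v\le\uv$, which implies \eqref{bar}. It also bounds $Dv$ on $\p B_r$, and then on $\overline B_r$ by convexity.

\emph{Step 2: second derivatives on the boundary.} Rotate so that the boundary point is $re_n$, and let $\alpha,\alpha'<n$. At this point $\gamma=\operatorname{diag}(1,\dots,1,w_r)$. Since $v-\uv$ vanishes on $\p B_r$,
\[
(v-\uv)_{\alpha\alpha'}=r^{-1}(v-\uv)_n\,\delta_{\alpha\alpha'},\qquad0\le(v-\uv)_n\le C.
\]
Also $(\uv_{\alpha\alpha'})\ge(a/w_r-M)I$. So the tangential block $\Lambda'$ of $\Lambda=\Lambda[v]$ satisfies
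\begin{equation}\label{tang}
(a-Mw_r)I\le\Lambda'\le CI.
\end{equation}

Let $Z=\xi_n\p_\alpha-\xi_\alpha\p_n$. The operator $v\mapsto F(\Lambda[v])$ commutes with rotations, so
\[
F^{ij}\Lambda_{ij}[Zv]=Z\big(f(X[v],\xi)\big).
\]
The difference $Z(X[v])-X[Zv]$ contains only first derivatives of $v$. Hence $|\LL Zv|\le C$, and therefore $|\LL Z(v-\lv)|\le C\sum F^{ii}$. Both $Z(v-\lv)$ and $v-\lv$ vanish on $\p B_r$. By \eqref{strict} and the maximum principle,
\[
|Z(v-\lv)|\le C(v-\lv)\quad\text{in }B_r.
\]
Taking the normal derivative at $re_n$ gives $|v_{\alpha n}|\le C$.

All entries of $\Lambda$ except $\Lambda_{nn}$ are now bounded. If $\Lambda_{nn}$ is large, block inversion gives $\Lambda^{-1}=\operatorname{diag}((\Lambda')^{-1},0)+O(1/\Lambda_{nn})$. Since $f=a$ on the boundary, \eqref{dual} and \eqref{tang} yield
\[
\binom nka^{-k}=\s_k(\Lambda^{-1})\le\binom{n-1}k(a-Mw_r)^{-k}+\frac C{\Lambda_{nn}}.
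\]
By \eqref{rclose}, $\Lambda_{nn}\le C$. Thus $T=\tr\Lambda\le C$ on $\p B_r$.

\emph{Step 3: second derivatives in the interior.} By Step 1, the Legendre transform of $v$ satisfies (H) on $U=Dv(B_r)$. Lemma \ref{jacobi} gives $L\beta\ge-C$, so \eqref{abp} and Step 2 give $T\le C$ in $U$. By \eqref{twosided}, $C^{-1}I\le D^2v\le CI$. The Evans--Krylov theorem now bounds $v$ in $C^{2,\alpha}(\overline B_r)$.

\emph{Step 4: existence.} For $0\le t\le1$, the data $tG$ and $tf+(1-t)a$ satisfy \eqref{Gcond} and \eqref{fcond}, and the estimates above are uniform in $t$. At $t=0$ the problem is solved by $-aw-(A-a)w_r$. The operator $\LL$ is invertible with zero boundary values, and $C^{2,\alpha}$ solutions are smooth by Schauder theory. The continuity method gives a solution at $t=1$.
\end{proof}

\section{The local estimates}\label{sL}

\subsection{Local $C^1$ estimates}

\begin{lemm}\label{grad}
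Let $v$ be as in Proposition \ref{dir}, and put $\theta=(A+1)/a$. If $x\in\R^n$ and $\xi$ maximizes $x\cdot\xi-v(\xi)$ over $\overline B_r$, then
\[
\frac1{w(\xi)}\le\theta^2(|x|+2M).
\]
\end{lemm}

\begin{proof}
Write $w=w(\xi)$. Since $\theta>1$ and $M\ge1$, we may assume $\theta w\le1$. Choose $\xi'$ on the segment $[0,\xi]$ with $w(\xi')=\theta w$. Then $|\xi-\xi'|\le1-|\xi'|^2=\theta^2w^2$. By maximality and \eqref{bar},
\[
|x|\theta^2w^2\ge v(\xi)-v(\xi')\ge(a\theta-A)w-2M\theta^2w^2.
\]
The lemma follows because $a\theta-A=1$.
\end{proof}

\subsection{Local $C^2$ estimates}

\begin{lemm}\label{local}
Suppose that $u$ satisfies \textup{(H)} on $\overline B_R$ and that $u>s+2$ on $\p B_R$. Then $T\le C(n,K)$ on $\{u\le s\}$.
\end{lemm}

\begin{proof}
Fix $x_0$ with $u(x_0)\le s$, and let $\Omega$ be the convex set $\{u<s+1\}$. By (H), the induced metric is comparable to the Euclidean one, and the $\ka_i$ are comparable to the eigenvalues of $D^2u$. The map $x\mapsto x+Du$ is injective and takes values in $B_{R+1}$. So for $0\le l\le n$,
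\begin{equation}\label{intsig}
\int_{B_R}\s_l(\ka)\,dx\le C\int_{B_R}\det(I+D^2u)\,dx\le C.
\end{equation}

\emph{Step 1: $D\beta$ is bounded in $L^1$.} Let $\zeta=(s+2-u)_+$. Then $|\nabla\zeta|_\s^2\le C\s_{k-1}$, and \eqref{elem} gives $|\nabla\beta|^2\le C\s_1|\nabla\beta|_\s^2$. Multiply \eqref{J} by $\zeta^2$ and integrate by parts on $\M_u$. Since $\s_k^{ij}$ is divergence free,
\[
\varepsilon\int\zeta^2|\nabla\beta|_\s^2\le C\int(\s_{k-1}+\s_1)^{1/2}\,\zeta|\nabla\beta|_\s+C.
\]
By \eqref{intsig} and the Cauchy--Schwarz inequality, $\int\zeta^2|\nabla\beta|_\s^2\le C$. As $\zeta\ge1$ on $\Omega$,
\[
\int_\Omega|D\beta|\le C\Big(\int_\Omega\s_1\Big)^{1/2}\Big(\int_\Omega|\nabla\beta|_\s^2\Big)^{1/2}\le C.
\]

\emph{Step 2: $\beta$ is bounded in $L^1$.} Let $\mu=\det D^2u$. Then $\mu\le\s_n\le C$ by \eqref{elem}. If $|p|<1/(2R)$, the function $u-p\cdot(x-x_0)$ is larger on $\p\Omega$ than at $x_0$, so $p\in Du(\Omega)$. Hence $\int_\Omega\mu\ge1/C$.

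Next, $\beta\mu\le(T+C)\s_n=\s_{n-1}+C\s_n$. So $\int_\Omega\beta\mu\le C$ by \eqref{intsig}. Multiply the inequality
\[
\beta(x)\le\beta(y)+|\beta(x)-\beta(y)|
\]
by $\mu(y)$ and integrate over $\Omega\times\Omega$. By \eqref{poin} and Step 1, $\int_\Omega\beta\le C$.

\emph{Step 3: the pointwise bound.} Put
\[
W=s+1-u-\tfrac12e^{\varepsilon(\beta(x_0)-\beta)},\qquad U=\{x\in\Omega:W>0\}.
\]
Then $W(x_0)\ge\frac12$ and $W=0$ on $\p U$. On $U$ we have $e^{\varepsilon(\beta(x_0)-\beta)}\le2(s+1-u)\le C$. This shows that $\beta\ge\beta(x_0)-C$ on $U$. By \eqref{LX} and \eqref{J}, it also shows that
\[
LW=-Lu+\frac\varepsilon2e^{\varepsilon(\beta(x_0)-\beta)}\big(L\beta-\varepsilon|\nabla\beta|_\s^2\big)\ge-C\quad\text{in }U.
\]
Now \eqref{abp} gives $|U|\ge1/C$. Since $\beta\ge0$, Step 2 yields
\[
(\beta(x_0)-C)\,|U|\le\int_\Omega\beta\le C.
\]
Therefore $\log T(x_0)\le\beta(x_0)\le C$.
\end{proof}

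\section{The prescribed curvature problem}\label{sP}

We now prove Theorem \ref{main}.

\emph{Existence.} For large $j$, let $v_j$ be the solution given by Proposition \ref{dir} for the data $(r_j,G_j,f_j)$ of Subsection \ref{data}. Define
\[
u_j(x)=\max_{|\xi|\le r_j}\big(x\cdot\xi-v_j(\xi)\big),\qquad x\in\R^n.
\]
By \eqref{bar}, $\big|u_j(x)-r_j|x|\big|\le C$, with $C$ independent of $j$. Given $\rho>0$, we can therefore choose $s$ and $R>\rho$ such that $u_j\le s$ on $B_\rho$ and $u_j>s+2$ on $\p B_R$ for all large $j$.

By Lemma \ref{grad}, the maximizers for $|x|\le R+1$ lie in a compact subset of $B_1$ that does not depend on $j$. For large $j$ they are interior points of $B_{r_j}$. So on $\overline B_R$ the function $u_j$ is smooth, strictly convex and spacelike, and it solves \eqref{eq} with right side $\binom nkf_j^{-k}$. It satisfies (H) there with $K$ independent of $j$.

Lemma \ref{local} and \eqref{twosided} now bound the principal curvatures of $u_j$ on $B_\rho$ from above and away from zero, uniformly in $j$. The Evans--Krylov theorem, applied to $\s_k^{1/k}$, gives uniform interior $C^{2,\alpha}$ bounds. Since $\rho$ is arbitrary, a subsequence converges in $C^2_{\rm loc}(\R^n)$. The limit $u$ is an entire, strictly convex, spacelike solution of \eqref{eq}.

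\emph{Behavior at infinity.} Passing to the limit in \eqref{bar}, we obtain
\[
\sup_{B_1}\big(x\cdot\xi-G-Mw^2\big)\le u(x)\le\sup_{B_1}\big(x\cdot\xi-G+Aw\big).
\]
Let $y=x/|x|$. Letting $\xi\to y$ on the left gives $u(x)\ge|x|+\varphi(y)$. On the right, put $t=1-\xi\cdot y$, so that $|\xi-y|^2+w^2=2t$. Then
\[
x\cdot\xi-G+Aw\le|x|+\varphi(y)-t|x|+(M+A)\sqrt{2t}.
\]
Maximizing over $t\ge0$, we conclude that
\[
0\le u(x)-|x|-\varphi\Big(\frac x{|x|}\Big)\le\frac{(M+A)^2}{2|x|}.
\]
This proves \eqref{asym}.

\emph{Uniqueness.} Let $u$ and $\tilde u$ be two solutions. Their convex combinations are strictly convex and spacelike. So $u-\tilde u$ solves a linear, locally uniformly elliptic equation with continuous coefficients. Its zeroth order coefficient is nonpositive because $\psi_{x_{n+1}}\ge0$. Since $u-\tilde u\to0$ at infinity, the maximum principle on large balls gives $u=\tilde u$. \qed

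\begin{thebibliography}{99}

\bibitem{BS} P. Bayard and O. C. Schn\"urer, \emph{Entire spacelike hypersurfaces of constant Gau\ss\ curvature in Minkowski space}, J. Reine Angew. Math. 627 (2009), 1--29.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{G} B. Guan, \emph{The Dirichlet problem for Hessian equations on Riemannian manifolds}, Calc. Var. Partial Differential Equations 8 (1999), 45--69.

\bibitem{GJS} B. Guan, H.-Y. Jian and R. Schoen, \emph{Entire spacelike hypersurfaces of prescribed Gauss curvature in Minkowski space}, J. Reine Angew. Math. 595 (2006), 167--188.

\bibitem{GS} P. Guan and M. Sroka, \emph{A special concavity property for positive Hessian quotient operators}, arXiv:2509.16406.

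\bibitem{Li} A.-M. Li, \emph{Spacelike hypersurfaces with constant Gauss--Kronecker curvature in the Minkowski space}, Arch. Math. 64 (1995), 534--551.

\bibitem{Lu} S. Lu, \emph{Interior $C^2$ estimate for Hessian quotient equation in general dimension}, Ann. PDE 11 (2025), article 17.

\bibitem{LT} S. Lu and Y.-L. Tsai, \emph{Pogorelov type interior $C^2$ estimate for Hessian quotient equation and its application}, arXiv:2505.10287.

\bibitem{RWX0} C. Ren, Z. Wang and L. Xiao, \emph{Entire spacelike hypersurfaces with constant $\s_{n-1}$ curvature in Minkowski space}, arXiv:2005.06109.

\bibitem{RWX} C. Ren, Z. Wang and L. Xiao, \emph{The prescribed curvature problem for entire hypersurfaces in Minkowski space}, Anal. PDE 17 (2024); numbering as in arXiv:2007.04493.

\bibitem{SY} R. Shankar and Y. Yuan, \emph{Hessian estimate for semiconvex solutions to the sigma-2 equation}, Calc. Var. Partial Differential Equations 59 (2020).

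\bibitem{SW} G. Sz\'ekelyhidi and B. Weinkove, \emph{Weak Harnack inequalities for eigenvalues and constant rank theorems}, arXiv:2010.10692.

\bibitem{T} A. Treibergs, \emph{Entire spacelike hypersurfaces of constant mean curvature in Minkowski space}, Invent. Math. 66 (1982), 39--56.

\bibitem{Tr} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. 175 (1995), 151--164.

\bibitem{WX} Z. Wang and L. Xiao, \emph{Entire spacelike hypersurfaces with constant $\s_k$ curvature in Minkowski space}, Math. Ann. 382 (2022), 1279--1322.

\bibitem{WY} M. Warren and Y. Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension 3}, Comm. Pure Appl. Math. 62 (2009), 305--321.

\bibitem{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}
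\end{document}
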